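\documentclass[3p, numbers]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}

\begin{document}
\begin{frontmatter}
\title{Polynomial Inequalities and Zero Divisors in Lattice-Ordered Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial inequality can force an $\ell$-prime lattice-ordered ring to have no positive zero divisors. Steinberg proved results of this kind for rings with an identity element and certain polynomials in one or two variables. In this paper, all sets of polynomial inequalities with this effect are determined, for arbitrary rings and any number of variables: they are the sets that fail in each of two explicit rings of $2\times 2$ matrices. The corresponding rings of $n\times n$ matrices decide whether a positive nilpotent element of index $n$ can occur. By contrast, the square-archimedean condition of Shyr and Viswanathan, where the inequality may depend on the elements, is shown not to have this effect, even for rings that are archimedean, $\ell$-simple, and prime.
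\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

In~\cite{Die68} J.\,E.~Diem showed that a lattice-ordered ring ($\ell$-ring) that satisfies $x^+x^-=0$ and has no nonzero nilpotent $\ell$-ideals is a subdirect product of totally ordered domains. He also asked whether the weaker condition $x^2\ge 0$ forces an $\ell$-prime $\ell$-ring to be an \emph{$\ell$-domain}, that is, to satisfy $ab>0$ for all $a,b>0$. Steinberg~\cite{Ste83a} proved this for rings with an identity element, and widened the question by drawing the same conclusion from inequalities $p(x)\ge 0$ and $f(x,y)\ge 0$ for suitable polynomials $p$ and $f$. Such ``polynomial constraints'' are studied further in~\cite{Ste83b,Ma91} and the monographs~\cite{Ste10,Ma14}. To our knowledge, the published results all prescribe the form of the polynomial and require something more of the ring: an identity element or a substitute for one, a finiteness condition, or an archimedean order (see also~\cite{Lav94}). They leave open the general problem:
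\begin{center}
\emph{Which polynomial inequalities force every $\ell$-prime $\ell$-ring to be an $\ell$-domain?}
\end{center}

The first part of this paper solves this problem for inequalities that hold identically. Let $D_0$ and $D_\infty$ be the ring $t\Z[t]$, totally ordered so that $t$ is positive and, respectively, infinitely small or infinitely large, and order matrices entrywise. We prove that a set of polynomial inequalities forces every $\ell$-prime $\ell$-ring to be an $\ell$-domain if and only if it holds in neither $M_2(D_0)$ nor $M_2(D_\infty)$. More generally, it permits a positive nilpotent element of index $n\ge 2$ in an $\ell$-semiprime $\ell$-ring if and only if it holds in $M_n(D_0)$ or $M_n(D_\infty)$ (Theorem~\ref{t:main}). For example, $f\ge 0$ forces $\ell$-domains whenever $f$ remains nonzero when its variables commute. This covers every nonzero polynomial in one variable, including Diem's $x^2$. On the other hand, $(xy-yx)^m\ge 0$ forces $\ell$-domains precisely when $m$ is not divisible by $4$. The proof has two steps. In Section~\ref{sec:central}, a positive nilpotent element is used to turn inequalities into equations. In Section~\ref{sec:test}, failures of the inequalities for the two total orders are merged into a single linear combination with nonnegative multipliers, as in Gordan's theorem of alternatives~\cite{Gor73}.

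The second part concerns constraints in which the polynomial may vary with the elements. The basic example is due to Shyr and Viswanathan~\cite{SV74}, who studied the radicals of \emph{square-archimedean} $\ell$-rings: those where for all $x,y\ge 0$ there is an $N\in\N$ such that $xy+yx\le N(x^2+y^2)$. An $\ell$-prime ring of this kind with a positive identity element is an $\ell$-domain (cf.~\cite{Ste83a}), and the condition fails in both $M_2(D_0)$ and $M_2(D_\infty)$, so one might expect the identity element to be dispensable again. In Section~\ref{sec:square}, we show that it is not. We construct an archimedean, $\ell$-simple, square-archimedean $\ell$-ring with a nonzero positive element of square zero (Theorem~\ref{t:example}). Diem's question for the class of Shyr and Viswanathan therefore has a negative answer.


\section{Preliminaries}\label{sec:prelim}

Rings are associative and need not have an identity element. We write $\N=\{0,1,\dots\}$ and $\N^+=\N{\setminus}\{0\}$. The \emph{index} of a nilpotent element $a$ is the least $n\in\N^+$ such that $a^n=0$.

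An \emph{$\ell$-ring} is a ring $R$ with a translation-invariant lattice order whose set $R^+:=\{x\in R\mid x\ge 0\}$ of \emph{positive} elements is closed under multiplication. Writing $|x|:=x\lor -x$, we have $|x+y|\le|x|+|y|$ and $|xy|\le|x||y|$. Moreover, $mx\ge 0$ implies $x\ge 0$ for $m\in\N^+$, so the additive group of $R$ is torsion-free (see, e.g.,~\cite{BP56,Ste10}). The ring $R^1:=\Z\oplus R$ obtained by adjoining an identity element is an $\ell$-ring under the componentwise order.

An \emph{$\ell$-ideal} of $R$ is an ideal $I$ such that $|x|\le|y|$ and $y\in I$ imply $x\in I$. The $\ell$-ring $R$ is \emph{$\ell$-semiprime} if it has no nonzero nilpotent $\ell$-ideal, \emph{$\ell$-prime} if $R\neq 0$ and $IJ\neq 0$ for all nonzero $\ell$-ideals $I,J$, and \emph{$\ell$-simple} if $R^2\neq 0$ and its only $\ell$-ideals are $0$ and $R$. Each of these properties implies the preceding one. We call $R$ \emph{archimedean} if $mx\le y$ for all $m\in\N$ implies $x\le 0$. The following facts are well known; we include their short proofs.

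\begin{Lemma}[cf.~\cite{Die68,Ste10}]\label{lem:basic}
Let $R$ be an $\ell$-ring.
\begin{enumerate}
\item[\rm (i)] If $R$ is $\ell$-semiprime, $b>0$, and $N\in\N^+$, then $(zb)^N\neq 0$ for some $z\in R^+$.
\item[\rm (ii)] If $R$ is $\ell$-prime and $a^2\neq 0$ for all $a>0$, then $R$ is an $\ell$-domain.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $b\in R^+$, the set $\langle b\rangle:=\{x\in R\mid |x|\le rbr\text{ for some positive }r\in R^1\}$ is an $\ell$-ideal containing $b$. For (i), suppose that $(zb)^N=0$ for all $z\in R^+$. The absolute value of a product of $2N+1$ elements of $\langle b\rangle$ is bounded, for some positive $r\in R^1$, by $(rbr)^{2N+1}=rb(zb)^Nr=0$, where $z=r^2br^2$. So $\langle b\rangle$ is nilpotent, a contradiction. For (ii), suppose that $a,b\in R^+$ and $ab=0$. For every positive $r\in R^1$, we have $(bra)^2=0$ and hence $bra=0$. So $\langle b\rangle\langle a\rangle=0$, and $a=0$ or $b=0$.
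\end{proof}

Throughout the paper, $\Phi$ is a set of polynomials in noncommuting variables, with integer coefficients and without constant terms. An $\ell$-ring $R$ \emph{satisfies} $\Phi$ if $f(x)\ge 0$ for every $f\in\Phi$ and every tuple $x$ of elements of $R$, positive or not. This property passes to direct powers and to quotients by $\ell$-ideals. Operations are applied to tuples componentwise; e.g., $\de x$ stands for $(\de x_1,\dots,\de x_k)$.

For $n\ge 2$, let us call $(a,z)$ an \emph{$n$-pair} in an $\ell$-ring $R$ if $a,z\in R^+$, $a^n=0$, and $za^{n-1}$ is not nilpotent.

\begin{Lemma}\label{lem:pair}
If an $\ell$-semiprime $\ell$-ring satisfying $\Phi$ has a positive nilpotent element of index $n\ge 2$, then some $\ell$-ring satisfying $\Phi$ has an $n$-pair.
\end{Lemma}
\begin{proof}
Let $R$ be the ring and $a$ the element. By Lemma~\ref{lem:basic}(i), there is for each $N\in\N^+$ some $z_N\in R^+$ with $(z_Na^{n-1})^N\neq 0$. The sequences $(a,a,\dots)$ and $(z_1,z_2,\dots)$ form an $n$-pair in $R^{\N^+}$.
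\end{proof}

The totally ordered rings $D_0$ and $D_\infty$ both have underlying ring $t\Z[t]$. A nonzero polynomial is positive in $D_0$ if its lowest nonzero coefficient is positive, and in $D_\infty$ if its leading coefficient is positive. With the entrywise order, $M_n(D_0)$ and $M_n(D_\infty)$ are $\ell$-rings. They are prime as rings and hence $\ell$-prime.

We say that a polynomial $f$ is \emph{central} on $M_n(\Q)$ if all its values on $M_n(\Q)$ are scalar matrices; this includes the identities of $M_n(\Q)$. The set of values of $f$ is closed under conjugation, and a non-scalar matrix has a conjugate with a nonzero entry in any prescribed off-diagonal position. Hence:
\begin{itemize}
\item[($\dagger$)] If the values of $f$ on $M_n(\Q)$ all vanish in one fixed off-diagonal position, then $f$ is central on $M_n(\Q)$.
\end{itemize}
We also need the following form of Posner's theorem~\cite{Pos60}, which does not require an identity element.

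\begin{Theorem}[see~\cite{Row80,GZ05}]\label{t:posner}
A prime $\Q$-algebra that satisfies a nonzero polynomial identity satisfies the same polynomial identities as $M_m(\Q)$ for some $m\in\N^+$.
\end{Theorem}


\section{Central Polynomials}\label{sec:central}

In a totally ordered ring, $a,z\ge 0$ and $a^2=0$ imply $aza=0$. The classical proof (see, e.g.,~\cite{Joh60,Ste10}) distinguishes two cases according to the sign of the commutator $\de=az-za$. In an arbitrary $\ell$-ring, $\de$ need not have a sign, but it still satisfies $a\de\le 0\le\de a$. This is enough to turn an inequality into an equation.

\begin{Lemma}\label{lem:sign}
Let $R$ be an $\ell$-ring satisfying $\Phi$, and suppose that $b\in R^+$ and $\de\in R$ satisfy $b\de\le 0\le\de b$. Then $b\,f(\de c)\,\de b=0$ for every $f\in\Phi$ and every tuple $c$ of elements of $R$.
\end{Lemma}
\begin{proof}
Comparing monomials shows that $f(\de c)\,\de=\de\,f(c\de)$. Since $f(\de c)$ and $f(c\de)$ are both positive,
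\[
0\le b\,f(\de c)\,(\de b)=(b\de)\,f(c\de)\,b\le 0.\qedhere
\]
\end{proof}

For the rest of this section, we fix $n\ge 2$, an $\ell$-ring $R$ satisfying $\Phi$, and an $n$-pair $(a,z)$ in $R$. We regard $R^1$ as a subring of the $\Q$-algebra $A:=\Q\otimes R^1$, and let
\[
b:=a^{n-1},\qquad w:=zb,\qquad u:=(1,a,\dots,a^{n-1}),\qquad v:=(za^{n-1},\dots,za,z)^T,\qquad P:=vu\in M_n(R).
\]
Then $P_{ij}=za^{n-1+j-i}$, so $P$ is lower triangular and each of its diagonal entries is $w$. Note also that
\begin{equation}\label{eq:ends}
bu=(b,0,\dots,0)\qquad\text{and}\qquad vb=(0,\dots,0,w)^T.
\end{equation}
Homogeneous components of polynomials are always taken with respect to total degree.

\begin{Lemma}\label{lem:corner}
Let $g$ be a homogeneous component of some $f\in\Phi$. Then $w\,g(X)_{1n}\,w=0$ for every tuple $X$ of matrices in $M_n(wAw)$.
\end{Lemma}
\begin{proof}
Let $E:={\rm diag}(-1,1,\dots,1)$ and $\de:=uEv\in R$. By~\eqref{eq:ends}, $b\de=-bzb$ and, since $n\ge 2$, $\de b=bzb$. So Lemma~\ref{lem:sign} applies. Consider any tuple $C$ of matrices in $M_n(R^1)$ and let $c:=uCv$. Using $vu=P$,
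\[
(\de c_{i_1})\cdots(\de c_{i_m})\,\de=u\,(EPC_{i_1}P)\cdots(EPC_{i_m}P)\,Ev,
\]
and hence $f(\de c)\,\de=u\,f(EPCP)\,Ev$. Lemma~\ref{lem:sign} and~\eqref{eq:ends} now give $b\,f(EPCP)_{1n}\,w=0$. Multiplying on the left by $z$ yields
\[
w\,f(EPCP)_{1n}\,w=0.
\]
If $C$ is replaced by $\lambda C$, the left-hand side becomes a polynomial in $\lambda$, with coefficients in the $\Q$-vector space $A$, that vanishes for all $\lambda\in\Z$. So the equation holds with $g$ in place of $f$. Since $g$ is homogeneous, we may clear denominators to obtain
\begin{equation}\label{eq:gpi}
w\,g(EPCP)_{1n}\,w=0\quad\text{for every tuple $C$ of matrices in $M_n(A)$.}
\end{equation}

It remains to remove the entries of $P$ below the diagonal. For $\theta\in\Q$, let $P_\theta$ be the lower triangular matrix with entries $\theta^{i-j}P_{ij}$ for $i\ge j$; in particular, $P_0=wI$. If $\theta\neq 0$, then $P_\theta=\Lambda P\Lambda^{-1}$ for $\Lambda:={\rm diag}(\theta,\theta^2,\dots,\theta^n)$. As $\Lambda$ commutes with $E$,
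\[
g(EP_\theta CP_\theta)=\Lambda\,g(EP(\Lambda^{-1}C\Lambda)P)\,\Lambda^{-1}.
\]
By~\eqref{eq:gpi}, therefore, $w\,g(EP_\theta CP_\theta)_{1n}\,w=0$ for all $\theta\neq 0$. This expression is a polynomial in $\theta$, so it also vanishes at $\theta=0$. That is, $w\,g(EwCw)_{1n}\,w=0$. Finally, every tuple of matrices in $M_n(wAw)$ has the form $EwCw$.
\end{proof}

We now draw two conclusions. The second is obtained by a standard argument from the theory of commutativity conditions for rings (cf.~\cite{Kez82}).

\begin{Proposition}\label{prop:central}
Let $(a,z)$ be an $n$-pair in an $\ell$-ring $R$ satisfying $\Phi$, and let $w=za^{n-1}$.
\begin{enumerate}
\item[\rm (a)] Every member of $\Phi$ is central on $M_n(\Q)$.
\item[\rm (b)] If some member of $\Phi$ is not an identity of $M_n(\Q)$, then the commutator ideal of the ring $wR^1w$ is nil.
\end{enumerate}
\end{Proposition}
\begin{proof}
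For (a), let $g$ be a homogeneous component of degree $m$ of a member of $\Phi$, and let $C$ be a tuple of matrices in $M_n(\Q)$. Applying Lemma~\ref{lem:corner} to $X=w^2C$ gives $g(C)_{1n}\,w^{2m+2}=0$. As $w$ is not nilpotent, $g(C)_{1n}=0$. So $g$ is central by ($\dagger$), and (a) follows.

For (b), choose a homogeneous component $g$ of a member of $\Phi$ that is not an identity of $M_n(\Q)$. Evaluate $g$ at $n\times n$ matrices whose entries are distinct noncommuting variables, and let the polynomial $h$ be the $(1,n)$ entry of the result. We claim that $h$ is not an identity of $M_2(\Q)$. Otherwise, the values of $g$ on $M_{2n}(\Q)=M_n(M_2(\Q))$ all vanish in an off-diagonal block, so $g$ is central on $M_{2n}(\Q)$ by ($\dagger$). But then for any tuple $C$ from $M_n(\Q)$, the block diagonal matrix $g(C\oplus 0)=g(C)\oplus 0$ is scalar, and $g(C)=0$, contradicting the choice of $g$.

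Now let $x\in wAw$ be non-nilpotent. Choose an ideal $K$ of the $\Q$-algebra $wAw$ that is maximal among those containing no power of $x$. Then $wAw/K$ is prime. By Lemma~\ref{lem:corner}, every value $y$ of $h$ on $wAw$ satisfies $(wAw)\,y\,(wAw)=0$, so $h$ is an identity of $wAw/K$. By Theorem~\ref{t:posner}, this algebra has the same identities as some $M_m(\Q)$, and the claim forces $m=1$. Hence $K$ contains the commutator ideal of $wAw$, and $x$ lies outside this ideal. So the commutator ideal of $wAw$ is nil, and it contains the commutator ideal of $wR^1w$.
\end{proof}

Part (a) already shows that any nontrivial polynomial inequality bounds the index of positive nilpotent elements.

\begin{Corollary}\label{cor:degree}
Let $R$ be an $\ell$-semiprime $\ell$-ring satisfying $\{f\}$, where $f$ is nonzero and has degree $d$. Then every nonzero positive nilpotent element of $R$ has index at most $d/2$.
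\end{Corollary}
\begin{proof}
Let $n\ge 2$ be the index. By Lemma~\ref{lem:pair} and Proposition~\ref{prop:central}(a), $f$ is central on $M_n(\Q)$. Linearizing $f$ produces a nonzero multilinear polynomial of some degree $m\le d$ that is also central. Suppose that $m<2n$, and choose $m$ consecutive terms, including $e_{12}$, of the usual staircase of matrix units $e_{11},e_{12},e_{22},\dots,e_{nn}$. Their product is an off-diagonal matrix unit in the given order and zero in any other order. Substituting them along a monomial with nonzero coefficient yields a non-scalar value, a contradiction.
\end{proof}

This bound is attained in $M_n(\Z)$, which satisfies the standard identity of degree $2n$ by the Amitsur--Levitzki theorem~\cite{AL50}.


\section{Test Rings}\label{sec:test}

By Proposition~\ref{prop:central}, it remains to understand the signs of central polynomials. If such polynomials fail to be positive on both $M_n(D_0)$ and $M_n(D_\infty)$, then one of their values is negative for small $t$ and another is negative for large $t$. The next lemma merges the two into a polynomial with no positive coefficients, whose sign no longer depends on a choice of total order. It is an explicit instance of a Gordan-type alternative with polynomial multipliers; for a general result in this direction, see~\cite{EMT03}.

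\begin{Lemma}\label{lem:alternative}
Let $p,q\in\Z[t]$ be nonzero, and suppose that the lowest nonzero coefficient of $p$ and the leading coefficient of $q$ are negative. Then there exist $N\in\N^+$ and $\lambda,\mu\in\N[t]$ such that
\[
\lambda(t)\,p(t)+\mu(t)\,q(Nt)=-\nu(t)\quad\text{for some nonzero }\nu\in\N[t].
\]
\end{Lemma}
\begin{proof}
Let $d\in\N^+$ bound the degrees of $p$ and $q$. Choosing first a sufficiently small rational $\rho>0$ and then a sufficiently large $N\in\N^+$, we can write
\[
p(\rho\tau)=\alpha\tau^i\bigl(-1+p_1(\tau)\bigr)\qquad\text{and}\qquad q(N\rho\tau)=\beta\tau^j\bigl(-1+q_1(\tau^{-1})\bigr).
\]
Here $\alpha,\beta>0$ are rational, and $p_1,q_1$ are rational linear combinations of $\tau,\dots,\tau^d$, in each of which the absolute values of the coefficients sum to less than $\frac12$. Consider the Laurent polynomial
\[
(\tau^{-d}+\dots+\tau^{-1})\bigl(-1+p_1(\tau)\bigr)+(1+\dots+\tau^{d-1})\bigl(-1+q_1(\tau^{-1})\bigr).
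\]
It involves only the powers $\tau^{-d},\dots,\tau^{d-1}$, and each of them has coefficient less than $-1+\frac12+\frac12=0$. It is also a combination of $p(\rho\tau)$ and $q(N\rho\tau)$ whose multipliers are Laurent polynomials with nonnegative rational coefficients. Substituting $t/\rho$ for $\tau$, and multiplying by a suitable power of $t$ and a suitable member of $\N^+$, gives the result.
\end{proof}

\begin{Proposition}\label{prop:test}
If an $\ell$-ring satisfying $\Phi$ has an $n$-pair, then $M_n(D_0)$ or $M_n(D_\infty)$ satisfies $\Phi$.
\end{Proposition}
\begin{proof}
We keep the notation of Section~\ref{sec:central} and suppose for a contradiction that neither ring satisfies $\Phi$. By Proposition~\ref{prop:central}(a), each value of a member of $\Phi$ on $M_n(t\Z[t])$ becomes scalar under every rational specialization of $t$, and so has the form $p(t)I$. Let $V\subseteq t\Z[t]$ be the set of polynomials $p$ that arise in this way. Then $p(t)\in V$ implies $p(Nt)\in V$ for all $N\in\N^+$. By assumption, $V$ contains a polynomial whose lowest nonzero coefficient is negative and a polynomial whose leading coefficient is negative.

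In particular, some member of $\Phi$ is not an identity of $M_n(\Q)$. So, by Proposition~\ref{prop:central}(b), the commutator ideal $J$ of the ring $B:=wR^1w$ is nil. Let $B^+:=B\cap R^+$ and $s:=w^{3n}\in B^+$. We claim that
\begin{equation}\label{eq:transfer}
p(s)\,w^3\in B^++J\quad\text{for every }p\in V.
\end{equation}
To see this, let $u':=uw$, $v':=wv$, and $P':=v'u'=wPw$. The matrix $P'\in M_n(B)$ is lower triangular with diagonal entries $w^3$. Its determinant over the commutative ring $B/J$ is therefore the image of $s$. Since $n\ge 2$, its adjugate has entries in $B/J$, and lifting the adjugate gives $H\in M_n(B)$ with $P'H\equiv sI$ modulo $J$.

Now suppose that $f(Y)=p(t)I$, where $f\in\Phi$ and $Y$ is a tuple from $M_n(t\Z[t])$. Write $Y=tZ$ for a tuple $Z$ from $M_n(\Z[t])$, and consider the tuple $x:=u'HZ(s)v'$ of elements of $R$. Using $v'u'=P'$, we obtain, modulo $J$,
\[
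v'f(x)\,u'=f(P'HZ(s))\,P'\equiv f(Y(s))\,P'=p(s)P'.
\]
The $(1,1)$ entry on the left is $w^2f(x)w$, which belongs to $B^+$, and the $(1,1)$ entry on the right is $p(s)w^3$. This proves~\eqref{eq:transfer}.

The set $B^++J$ is closed under addition and under multiplication by $s$. Hence Lemma~\ref{lem:alternative} and~\eqref{eq:transfer} yield a nonzero $\nu\in\N[t]$ such that $-\nu(s)w^3\in B^++J$. That is, $\nu(s)w^3+y\in J$ for some $y\in B^+$. But $0\le w^m\le\nu(s)w^3+y$ for some $m\in\N^+$, and $J$ is nil. So $w$ is nilpotent, a contradiction.
\end{proof}

We can now state the classification.

\begin{Theorem}\label{t:main}
The following are equivalent for any $n\ge 2$ and any set $\Phi$ of polynomials in noncommuting variables with integer coefficients and without constant terms:
\begin{enumerate}
\item[\rm (1)] Some $\ell$-prime $\ell$-ring satisfying $\Phi$ has a positive nilpotent element of index $n$.
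\item[\rm (2)] Some $\ell$-semiprime $\ell$-ring satisfying $\Phi$ has a positive nilpotent element of index at least $n$.
\item[\rm (3)] $M_n(D_0)$ or $M_n(D_\infty)$ satisfies $\Phi$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Clearly (1) implies (2). Suppose that (2) holds with an element of index $m\ge n$. By Lemma~\ref{lem:pair} and Proposition~\ref{prop:test}, $M_m(D)$ satisfies $\Phi$ for some $D\in\{D_0,D_\infty\}$, and then so does its upper left corner $M_n(D)$. Finally, (3) implies (1), since both rings in (3) are $\ell$-prime and contain the positive nilpotent element $t(e_{12}+\dots+e_{n-1,n})$ of index $n$.
\end{proof}

The case $n=2$ answers the question displayed in the introduction.

\begin{Corollary}\label{cor:domain}
Every $\ell$-prime $\ell$-ring satisfying $\Phi$ is an $\ell$-domain if and only if neither $M_2(D_0)$ nor $M_2(D_\infty)$ satisfies $\Phi$. In this case, for any $\ell$-ring $R$ satisfying $\Phi$, the set ${\rm Nil}(R):=\{x\in R\mid |x|\text{ is nilpotent}\}$ is an $\ell$-ideal, and $R/{\rm Nil}(R)$ is a subdirect product of $\ell$-domains.
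\end{Corollary}
\begin{proof}
The first claim follows from Theorem~\ref{t:main} and Lemma~\ref{lem:basic}(ii). For the second, it suffices to show that ${\rm Nil}(R)$ is the intersection of the $\ell$-ideals $I$ such that $R/I$ is $\ell$-prime. Each such quotient is an $\ell$-domain, so ${\rm Nil}(R)\subseteq I$. Conversely, if $|x|$ is not nilpotent, choose $I$ maximal among the $\ell$-ideals containing no power of $|x|$. Every larger $\ell$-ideal contains a power of $|x|$, so $R/I$ is $\ell$-prime, and $x\notin I$.
\end{proof}

For example, suppose that $f$ remains nonzero when its variables commute, so that $f(c)\neq 0$ for some tuple $c$ of rationals. Then $f(ce_{11})=f(c)e_{11}$, and $f$ is not central on $M_2(\Q)$. Both test rings contain the $2$-pair $(te_{12},te_{21})$, so by Proposition~\ref{prop:central}(a), neither satisfies $\{f\}$. Hence every $\ell$-prime $\ell$-ring satisfying $f\ge 0$ is an $\ell$-domain.

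For homogeneous polynomials, the two test rings can be replaced by one.

\begin{Corollary}\label{cor:homogeneous}
If every member of $\Phi$ is homogeneous, then the conditions of Theorem~\ref{t:main} hold if and only if $M_n(\Z)$ satisfies $\Phi$. For finite such $\Phi$, these conditions are decidable.
\end{Corollary}
\begin{proof}
Let $f$ be homogeneous of degree $d$. Since $f(tC)=t^df(C)$, if either test ring satisfies $\{f\}$, then so does $M_n(\Z)$. If $M_n(\Z)$ satisfies $\{f\}$, then so does $M_n(\R)$, by homogeneity and continuity. In that case, each entry of a value of $f$ on $M_n(t\Z[t])$ is a polynomial that is nonnegative for all real $t>0$, and is therefore positive in both $D_0$ and $D_\infty$. Finally, satisfaction of a finite $\Phi$ in $M_n(\R)$ is expressed by a first-order sentence about the ordered field $\R$, whose theory is decidable by Tarski's theorem.
\end{proof}

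To illustrate, let $[x,y]:=xy-yx$. A commutator of $2\times 2$ matrices over a commutative ring has trace zero, so its square is a scalar matrix. Hence $M_2(\Z)$ satisfies $[x,y]^m\ge 0$ whenever $4$ divides $m$. For the other $m\in\N^+$, the inequality fails at $[e_{11},e_{12}+e_{21}]=e_{12}-e_{21}$. So $[x,y]^m\ge 0$ forces $\ell$-prime $\ell$-rings to be $\ell$-domains exactly when $4$ does not divide $m$. Note also that neither test ring can be omitted from Corollary~\ref{cor:domain}: the inequality $[x,y]^8\le[x,y]^4$ holds in $M_2(D_0)$ but not in $M_2(D_\infty)$, and the reverse inequality holds in $M_2(D_\infty)$ but not in $M_2(D_0)$.


\section{Square-Archimedean Rings}\label{sec:square}

Recall that an $\ell$-ring is square-archimedean if for all positive $x,y$ there exists $N\in\N$ such that $xy+yx\le N(x^2+y^2)$. The elements $te_{12}$ and $te_{21}$ show that neither $M_2(D_0)$ nor $M_2(D_\infty)$ has this property. In this section, we construct a ring of $2\times 2$ matrices that does have it. As in the study of lattice orders on matrix algebras over fields~\cite{MW02}, the product will involve a sandwich matrix. The order, however, will be twisted by a shift operator that is not linear over the ring of coefficients.

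We begin with the ring of coefficients. For $m\in\N$, let $U_m(\phi):=\sin((m+1)\phi)/\sin\phi$, a trigonometric polynomial satisfying $|U_m|\le m+1$ on $\R$. These functions multiply according to the classical Clebsch--Gordan formula
\[
U_iU_j=\sum_{r=0}^{\min(i,j)}U_{i+j-2r}.
\]
Let $\ka_m:=2^{-m}(m+1)^{-2}$, and observe that
\begin{equation}\label{eq:weights}
\ka_m\ka_r\le\ka_{m+r}\le 2^{-r}\ka_m\qquad\text{and}\qquad\sum_{i+j=m}\ka_i\ka_j\le 16\,\ka_m.
\end{equation}
The last inequality holds because $i+j=m$ implies $\max(i,j)+1\ge(m+1)/2$, and $\sum_{i\in\N}(i+1)^{-2}\le 2$.

Let $S$ be the set of functions $p=\sum_{m\in\N}p_mU_m$ with real coefficients such that the sequence $(p_m/\ka_m)_{m\in\N}$ is bounded. The coefficients are determined by $p$, being the Fourier coefficients of $p(\phi)\sin\phi$. For $p,q\in S$, absolute convergence allows us to multiply termwise, and the coefficients of $pq$ are
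\begin{equation}\label{eq:product}
(pq)_m=\sum_{i+j=m}\,\sum_{r\in\N}p_{i+r}\,q_{j+r}.
\end{equation}
By~\eqref{eq:weights}, $pq\in S$. So $S$ is a commutative ring with identity element $1=U_0$. The coefficients decay exponentially, so the members of $S$ are real analytic and $S$ is an integral domain.

We order $S$ by its coefficients: $p\ge 0$ if $p_m\ge 0$ for all $m\in\N$. By~\eqref{eq:product}, this makes $S$ an archimedean $\ell$-ring. Let $\ka:=\sum_{m\in\N}\ka_mU_m$, and call $p\in S$ a \emph{strong unit} if $p\ge\eta\ka$ for some real $\eta>0$. Every element of $S$ lies below an integer multiple of any given strong unit.

Define the shift $\si\colon S\to S$ by $\si p:=\sum_{m\in\N}p_mU_{m+1}$. It is well defined by~\eqref{eq:weights}, it is additive, and $p>0$ implies $\si p>0$. The failure of $\si$ to be $S$-linear is measured by
\begin{align*}
\De(p,q)&:=(\si p)\,q-\si(pq),\\
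\De_2(p,q)&:=\ka\,(\si p)(\si q)-\si\bigl(\ka p\,(\si q)\bigr)-\si\bigl(\ka\,(\si p)\,q\bigr)+\si^2(\ka pq).
\end{align*}
The construction rests on the fact that these defects are positive.

\begin{Lemma}\label{lem:defect}
Let $p,q\in S$ with $p,q>0$.
\begin{enumerate}
\item[\rm (i)] If $q$ is a strong unit, then so are $pq$ and $\De(p,q)$.
\item[\rm (ii)] The elements $\ka pq$, $\De(p,\ka q)$, $\De(q,\ka p)$, and $\De_2(p,q)$ are strong units.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $y\in S$ be arbitrary. In the expression~\eqref{eq:product} for $((\si p)y)_m$, the terms with $i\ge 1$ sum to $(\si(py))_m$. The terms with $i=0$ remain, so
\begin{equation}\label{eq:defect}
\De(p,y)_m=\sum_{r\in\N}p_r\,y_{m+r+1}.
\end{equation}
For (i), choose $r$ with $p_r>0$ and $\eta>0$ with $q\ge\eta\ka$. By~\eqref{eq:weights}, \eqref{eq:product}, and~\eqref{eq:defect},
\[
(pq)_m\ge p_rq_{m+r}\ge(\eta p_r\ka_r)\,\ka_m\qquad\text{and}\qquad\De(p,q)_m\ge p_rq_{m+r+1}\ge(\eta p_r\ka_{r+1})\,\ka_m.
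\]
For (ii), the first three elements are strong units by repeated use of (i). For the fourth, the definitions give $\De_2(p,q)=\De(p,\ka(\si q))-\si\De(p,\ka q)$ and $\ka(\si q)=\De(q,\ka)+\si(\ka q)$. Hence
\[
\De_2(p,q)=\De\bigl(p,\De(q,\ka)\bigr)+\Bigl(\De\bigl(p,\si(\ka q)\bigr)-\si\De(p,\ka q)\Bigr).
\]
The first summand is a strong unit by two applications of (i). By~\eqref{eq:defect}, the second summand has coefficient $\sum_rp_r(\ka q)_r\ge 0$ at $U_0$ and coefficient $0$ at every other $U_m$.
\end{proof}

Now let $T$ be the additive group of $2\times 2$ matrices over $S$, with rows and columns indexed by $\{0,1\}$, equipped with the associative product
\[
X*Y:=X\,\Pi\,Y,\qquad\text{where}\quad\Pi:=\begin{pmatrix}\ka&\ka\\ \ka&0\end{pmatrix}.
\]
For $p\in S$, define
\[
[p]_{00}:=\begin{pmatrix}p&\si p\\ \si p&\si^2p\end{pmatrix},\qquad
[p]_{01}:=\begin{pmatrix}0&p\\ 0&\si p\end{pmatrix},\qquad
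[p]_{10}:=\begin{pmatrix}0&0\\ p&\si p\end{pmatrix},\qquad
[p]_{11}:=\begin{pmatrix}0&0\\ 0&p\end{pmatrix}.
\]
Each $X\in T$ can be written uniquely as $\sum_{i,j}[X^{ij}]_{ij}$, with \emph{coordinates}
\[
X^{00}=X_{00},\quad X^{01}=X_{01}-\si X_{00},\quad X^{10}=X_{10}-\si X_{00},\quad X^{11}=X_{11}-\si X_{01}-\si X_{10}+\si^2X_{00}.
\]
We declare $X$ to be positive if its four coordinates are positive. As an ordered group, $T$ is then isomorphic to $S^4$, so it is lattice-ordered and archimedean.

\begin{Lemma}\label{lem:table}
Let $p,q\in S$ with $p,q>0$, and let $i,j,k,l\in\{0,1\}$. If $j=k=1$, then $[p]_{ij}*[q]_{kl}=0$. Otherwise, the $(i',l')$ coordinate of $[p]_{ij}*[q]_{kl}$ is a strong unit whenever $i'\ge i$ and $l'\ge l$, and the remaining coordinates are zero.
\end{Lemma}
\begin{proof}
Let $\ga_0(p):=(p,\si p)^T$ and $\ga_1(p):=(0,p)^T$. Column $j'$ of $[p]_{ij}$ is $\ga_i(\si^{j'-j}p)$ if $j'\ge j$, and zero otherwise. Similarly, row $k'$ of $[q]_{kl}$ is $\ga_l(\si^{k'-k}q)^T$ if $k'\ge k$, and zero otherwise. Hence
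\[
[p]_{ij}*[q]_{kl}=\sum\ka\,\ga_i(\si^{j'-j}p)\,\ga_l(\si^{k'-k}q)^T,
\]
where the sum is over all $j'\ge j$ and $k'\ge k$ in $\{0,1\}$ with $(j',k')\neq(1,1)$. The sum is empty exactly when $j=k=1$. Since $\si$ preserves strict positivity, it suffices to show that $\ka\,\ga_i(p)\ga_l(q)^T$ has coordinates of the required form for all $p,q>0$. Computing coordinates gives
\begin{align*}
\ka\,\ga_1(p)\ga_1(q)^T&=[\ka pq]_{11},\\
\ka\,\ga_0(p)\ga_1(q)^T&=[\ka pq]_{01}+[\De(p,\ka q)]_{11},\\
\ka\,\ga_1(p)\ga_0(q)^T&=[\ka pq]_{10}+[\De(q,\ka p)]_{11},\\
\ka\,\ga_0(p)\ga_0(q)^T&=[\ka pq]_{00}+[\De(q,\ka p)]_{01}+[\De(p,\ka q)]_{10}+[\De_2(p,q)]_{11},
\end{align*}
and Lemma~\ref{lem:defect}(ii) completes the proof.
\end{proof}

\begin{Theorem}\label{t:example}
$T$ is an archimedean, $\ell$-simple, square-archimedean $\ell$-ring that is prime as a ring and has a nonzero positive element of square zero. In particular, an $\ell$-prime square-archimedean $\ell$-ring need not be an $\ell$-domain.
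\end{Theorem}
\begin{proof}
By Lemma~\ref{lem:table}, each coordinate of a product of two positive elements is zero or a strong unit. So $T$ is an $\ell$-ring, and we have already seen that it is archimedean. The element $[1]_{11}$ is nonzero and positive, and its square is zero.

A nonzero $\ell$-ideal of $T$ contains some $[p]_{ij}$ with $p>0$, and hence also $[1]_{00}*[p]_{ij}*[1]_{00}$. By two applications of Lemma~\ref{lem:table}, all four coordinates of this element are strong units, so the $\ell$-ideal is $T$. Thus $T$ is $\ell$-simple. Next, let $F$ be the field of fractions of $S$. If $X*T*Y=0$, then $X\Pi\,M_2(F)\,\Pi Y=0$. As $\Pi$ is invertible over $F$, it follows that $X=0$ or $Y=0$. So $T$ is prime.

It remains to show that $T$ is square-archimedean. Let $X,Y\ge 0$ and $W:=X*X+Y*Y$. Each nonzero coordinate of $W$ is a strong unit. By symmetry in $X$ and $Y$, it therefore suffices to prove that $(X*Y)^{i'l'}\neq 0$ implies $W^{i'l'}\neq 0$. If $(X*Y)^{i'l'}\neq 0$, then by Lemma~\ref{lem:table} there are $i,j,k,l$ such that
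\[
X^{ij}>0,\qquad Y^{kl}>0,\qquad i\le i',\qquad l\le l',\qquad\text{and}\qquad j=0\ \text{ or }\ k=0.
\]
Suppose that $j=0$. Then $X*X\ge[X^{i0}]_{i0}*[X^{i0}]_{i0}$, and the $(i',l')$ coordinate of the latter product is a strong unit, since $i'\ge i$. Suppose instead that $k=0$. Then $Y*Y\ge[Y^{0l}]_{0l}*[Y^{0l}]_{0l}$, whose $(i',l')$ coordinate is a strong unit, since $l'\ge l$. In both cases, $W^{i'l'}\neq 0$.
\end{proof}

The dependence of $N$ on the elements is essential in any such example. This does not follow from Theorem~\ref{t:main}, because the inequality is imposed only on positive elements, but there is a direct argument.

\begin{Proposition}\label{prop:uniform}
Let $R$ be an $\ell$-prime $\ell$-ring and $N\in\N^+$. If $xy+yx\le N(x^2+y^2)$ for all $x,y\in R^+$, then $R$ is an $\ell$-domain.
\end{Proposition}
\begin{proof}
Let $a,x,y,z\in R^+$ with $a^2=0$. Apply the hypothesis to $x$ and $Nay$, multiply on the left by $a$, and cancel $N$ to obtain $axay\le ax^2$. Symmetrically, $yaxa\le x^2a$. Take $x=zaz$ and write $r_{ij}:=(az)^i\,az^2a\,(za)^j$. Then
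\[
(az)^2\,aya\le r_{11}\qquad\text{and}\qquad aya\,(za)^2\le r_{11}.
\]
For $y=2z^2$, these inequalities read $2r_{20}\le r_{11}$ and $2r_{02}\le r_{11}$. Multiplying by powers of $az$ and $za$ gives $4r_{22}\le 2r_{13}\le r_{22}$, so $r_{22}=r_{13}=0$. For $y=z$, the first inequality multiplied on the right by $(za)^2$ gives $(az)^5a\le r_{13}=0$. Hence $(za)^6=0$ for all $z\in R^+$. By Lemma~\ref{lem:basic}(i), $a=0$, and by Lemma~\ref{lem:basic}(ii), $R$ is an $\ell$-domain.
\end{proof}

Proposition~\ref{prop:uniform} suggests a further problem that is not settled here: whether the test rings of Theorem~\ref{t:main} also govern inequalities imposed only on positive elements or, more generally, arbitrary identities in the language of $\ell$-rings. Lemma~\ref{lem:sign} evaluates polynomials at elements that need not be positive, so a different argument would be required.

\end{document}
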